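\documentclass{elsarticle}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}

\newdefinition{defn}[thm]{Definition}
\newdefinition{rem}[thm]{Remark}
\newdefinition{exmp}[thm]{Example}

\newproof{pf}{Proof}
\newproof{potA}{Proof of Theorem \ref{full range}}
\newproof{potB}{Proof of Theorem \ref{dichotomy}}
\newproof{potG}{Proof of Theorem \ref{generic}}

\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Der}{Der}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathcal{E}}

\begin{document}

\begin{frontmatter}
\title{Approximation exponents of algebraic power series\\ of a given degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

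\begin{abstract}
The approximation exponent of an algebraic Laurent series of degree $d\ge 2$ lies between $2$ and $d$. In characteristic $p$, where Roth's theorem fails, we ask which rational numbers occur for a given $d$. When $d\ge 3$ is prime to $p$ or a power of $p$, we show that each rational number in $(2,d]$ occurs, over all sufficiently large finite fields. For arbitrary $d$ we determine the rational exponents above Thue's bound $\lfloor d/2\rfloor+1$: all values up to $d$ occur if $d$ is the order of a subgroup of $\PGL_2(\overline{\FF}_p)$, and none occurs otherwise. The proof bounds the quality of an approximation by differentiating it with respect to the coefficients of the equation.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $k$ be a field, and let $v$ be the valuation of $k((1/t))$ with $v(1/t)=1$. The \emph{approximation exponent} of an irrational $\alpha\in k((1/t))$ is
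\[E(\alpha)=\limsup_{x\in k(t),\ \deg x\to\infty}\frac{v(\alpha-x)}{\deg x},\]
where $\deg x$ is the degree of $x$ as a map $\PP^1\to\PP^1$. It can be read off from the continued fraction of $\alpha$, so it does not change when $k$ is enlarged. If $\alpha$ is algebraic of degree $d$ over $k(t)$, then
\[2\le E(\alpha)\le d,\]
the upper bound being Mahler's analogue of Liouville's theorem \cite{mahler}.

In characteristic $0$ every algebraic $\alpha$ has exponent $2$, by Uchiyama's version of Roth's theorem \cite{uchiyama}. In characteristic $p$ the exponent can be as large as $d$. Mahler \cite{mahler} showed this when $d$ is a power of $p$, and Osgood \cite{osgood} when $d$ is prime to $p$. Their examples are \emph{hyperquadratic}: $\alpha$ is the image of some $\alpha^{p^s}$, $s\ge1$, under an element of $\PGL_2(k(t))$. Such series were studied by Voloch \cite{voloch} and by de Mathan \cite{demathan}, who proved that their exponents are rational.

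Schmidt \cite{schmidt} and Thakur \cite{thakur} showed, by writing down continued fractions, that every rational number greater than $2$ is the exponent of some algebraic series; see \cite[Chapter 9]{thakurbook} for a survey. Their series satisfy equations of degree $p^s+1$. This accounts for cubics in characteristic $2$, but it does not allow the degree to be chosen freely. To our knowledge, the question of which exponents occur in a given degree has remained open, even for cubics in large characteristic. Our first result answers it, for rational exponents greater than $2$, in the degrees considered by Mahler and Osgood.

\begin{bigthm}\label{full range}
Let $d\ge 3$ be prime to $p$ or a power of $p$, and let $\tau$ be a rational number with $2<\tau\le d$. For every sufficiently large power $q$ of $p$ there is an $\alpha\in\FF_q((1/t))$, of degree $d$ over $\FF_q(t)$, with $E(\alpha)=\tau$.
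\end{bigthm}

The theorem covers every prime power degree in every characteristic. The series are $(1+u)^{1/d}$ and $\sum_{i\ge0}u^{d^i}$, where $u$ is a sufficiently general rational function with $v(u)/\deg u=\tau/d$.

Some hypothesis on $d$ is needed. Lasjaunias and de Mathan \cite{thue} proved that an algebraic series of degree $d$ that is not hyperquadratic has exponent at most $\lfloor d/2\rfloor+1$, and we shall see that in certain degrees there are no hyperquadratic series. Above that bound we can say which rational exponents occur for all $p$ and $d$:

\begin{bigthm}\label{dichotomy}
Let $d\ge3$, and consider the algebraic Laurent series of degree $d$ over finite fields of characteristic $p$.
\begin{itemize}
\item If $d$ is the order of a subgroup of $\PGL_2(\overline{\FF}_p)$, then every rational $\tau>2$ with $d/2\le\tau\le d$ is the exponent of such a series.
\item Otherwise, all such series have exponent at most $\lfloor d/2\rfloor+1$.
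\end{itemize}
\end{bigthm}

The orders in question are listed in Remark \ref{list}. The second case first arises at $d=20$ when $p=2$, and at $d=15$ when $p=3$ or $5$.

It is easy to produce a series with exponent \emph{at least} $\tau$, since the Frobenius turns one good approximation into infinitely many. The work lies in ruling out better ones. Undoing the Frobenius, as in \cite{demathan,voloch}, and differentiating with respect to $t$, as in \cite{mason,osgood}, reduces this to approximations of bounded degree. To exclude those we let the series vary in a family and differentiate with respect to all the parameters. The use of deformations to bound exponents appears in the work of Kim, Thakur, and Voloch \cite{ktv}. Our dimension count is closer to those used to show that isomonodromic deformations destroy destabilizing subbundles \cite{bhh,ll}, though no result of these three papers is needed.

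Section \ref{groups} collects facts about finite groups of M\"obius transformations. In Section \ref{series} we attach a series to such a group and a rational function, and in Section \ref{rivals} we reduce the computation of its exponent to a constructible condition. Section \ref{bound} shows that this condition holds generically, and concludes with the proofs of Theorems \ref{full range} and \ref{dichotomy} and a remark on the cases they leave open.

From now on $\Bbbk=\overline{\FF}_p$, and $\Omega$ is an algebraically closed field containing $\Bbbk$. The degree of a function on a curve is the degree of the map to $\PP^1$ that it defines. For algebraic functions of $t$, a prime denotes $d/dt$.

\section{Finite groups of M\"obius transformations}\label{groups}

Let $\Gamma\subset\PGL_2(\Bbbk)$ be a group of order $d\ge3$, and let $\pi:\PP^1\to\PP^1$ be the quotient map. Let $\beta$ be a branch value of $\pi$. Write $e=e_\beta$ for the ramification index over $\beta$, and $r=r_\beta$ for the largest power of $p$ dividing $e$. We call $\beta$ \emph{tame} if $r=1$, and \emph{wild} otherwise.

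If we move a point over $\beta$ to $\infty$, its stabilizer consists of $e$ affine maps, $r$ of which are translations. By Hilbert's formula the different exponent at that point is
\begin{equation}\label{different}
\delta=(e-r)+2(r-1)=e+r-2,
\end{equation}
and the Hurwitz formula reads
\begin{equation}\label{hurwitz pi}
\sum_\beta\left(1+\frac{r_\beta-2}{e_\beta}\right)=2-\frac2d.
\end{equation}

\begin{lem}\label{three cases}
Exactly one of the following holds.
\begin{enumerate}
\item $d$ is prime to $p$, and there are at least two branch values, all tame.
\item $d$ is a power of $p$, and there is a single branch value, with $e=r=d$.
\item There are just two branch values: a wild one, with invariants $e$ and $r$, and a tame one, with ramification index $e_1$. They satisfy
\[2+\frac{(r-2)d}{e}=\frac{d}{e_1}.\]
\end{enumerate}
\end{lem}

\begin{pf}
A tame term in (\ref{hurwitz pi}) lies in $[1/2,1)$, a wild term is at least $1$, and the sum lies strictly between $1$ and $2$. This gives 1 when $d$ is prime to $p$. If $p$ divides $d$, an element of order $p$ has a fixed point, so there is a wild branch value. There is then no other wild one, and at most one tame one. If there is a tame one, (\ref{hurwitz pi}) gives 3. If there is none, then $r-2=e-2e/d\ge e-2$, which forces $r=e=d$.
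\qed
\end{pf}

\begin{defn}
We set $\tau_\Gamma=2$ in cases 1 and 2 of Lemma \ref{three cases}, and $\tau_\Gamma=d/e_1$ in case 3. Thus $2\le\tau_\Gamma\le\max\{2,d/2\}$.
\end{defn}

For Theorem \ref{dichotomy} we also need Dickson's classification, together with the ramification data recorded in \cite[Theorem 1]{vm}.

\begin{thm}[Dickson]\label{dickson}
The finite subgroups of $\PGL_2(\Bbbk)$ of order divisible by $p$, and the lengths of their orbits in $\PP^1(\Bbbk)$, are as follows.
\begin{enumerate}
\item Extensions of a cyclic group of order $c$ by an elementary abelian group of order $p^a$, where $c$ divides $p^a-1$. The lengths are $1$, $p^a$, and $p^ac$.
\item $\PSL_2(\FF_q)$ and $\PGL_2(\FF_q)$, for $q$ a power of $p$. The lengths are $q+1$, $q(q-1)$, and the order of the group.
\item For $p=2$, dihedral groups of order $2c$, with $c>1$ odd. The lengths are $2$, $c$, and $2c$.
\item For $p=3$, the group $A_5$. The lengths are $10$, $12$, and $60$.
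\end{enumerate}
\end{thm}

\begin{rem}\label{list}
There are cyclic subgroups of every order prime to $p$. The other orders of finite subgroups of $\PGL_2(\Bbbk)$ are the numbers $p^ac$ with $c\mid p^a-1$, the numbers $q(q^2-1)$, the numbers $q(q^2-1)/2$ if $p$ is odd, twice the odd numbers if $p=2$, and $60$ if $p=3$.
\end{rem}

\begin{cor}\label{orbits are orders}
The length of any orbit of a finite subgroup of $\PGL_2(\Bbbk)$ is itself the order of such a subgroup.
\end{cor}

\begin{pf}
Only lengths divisible by $p$ need checking. Those in Theorem \ref{dickson} all appear in Remark \ref{list}; note that $q(q-1)$ has the form $p^ac$, and that $12$ is the order of $\PSL_2(\FF_3)$.
\qed
\end{pf}

\section{The series attached to a group and a rational function}\label{series}

We keep $\Gamma$ and $\pi$ as above. After changing coordinates we may assume that $0$ has trivial stabilizer and that $\pi(0)=0$. Then $0$ is not a branch value. We also fix integers $1\le m\le N$, and set $F=\Omega(t)$.

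\begin{defn}
A function $u=A/B\in F$ is \emph{admissible} if $A$ and $B$ are coprime polynomials, $B$ is monic of degree $N$, $A$ has degree $N-m$, and $u$ is unramified over every branch value of $\pi$.
\end{defn}

The last condition says that $\beta B-A$ is squarefree for each finite branch value $\beta$, and that $B$ is squarefree if $\infty$ is a branch value. So the admissible functions form a nonempty open subset, defined over $\Bbbk$, of the affine space of dimension $2N-m+1$ with the coefficients of $A$ and $B$ as coordinates.

Let $u$ be admissible, so that $\deg u=N$ and $v(u)=m$. The function $\pi$ has an inverse power series at $0$, with coefficients in $\Bbbk$. Substituting $u$ into it, we get $z\in\Omega((1/t))$ with
\[\pi(z)=u\qquad\text{and}\qquad v(z)=m.\]
Let $L=F(z)$.

\begin{lem}\label{galois}
$L/F$ is Galois of degree $d$. Its automorphisms are the maps $\sigma_\gamma:z\mapsto\gamma(z)$, for $\gamma\in\Gamma$.
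\end{lem}

\begin{pf}
The solutions of $\pi(X)=u$ are the $d$ distinct elements $\gamma(z)$ of $L$. So $L/F$ is Galois, and its automorphisms correspond to a subgroup $\Gamma_0$ of $\Gamma$. The fixed field of $\Gamma_0$ in $\Omega(z)$ has the form $\Omega(u_0)$ with $u_0\in F$, and $u=\pi_0(u_0)$, where $\pi_0$ is the map $\PP^1/\Gamma_0\to\PP^1/\Gamma$. If $\Gamma_0\ne\Gamma$, then $\pi_0$ ramifies somewhere, necessarily over a branch value of $\pi$. Then $u$ also ramifies over that value, contrary to admissibility.
\qed
\end{pf}

Let $Y\subset\PP^1\times\PP^1$ be the curve $\pi(z)=u(t)$. At each of its points $\pi$ or $u$ is \'etale, so $Y$ is smooth, and its function field is $L$. We call $b\in\PP^1(\Omega)$ a \emph{branch point} if $u(b)$ is a branch value $\beta$ of $\pi$, and we call $b$ tame or wild according as $\beta$ is. There are $N$ branch points for each $\beta$, all of them finite.

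Away from the branch points, $t:Y\to\PP^1$ is \'etale. At a point over a branch point, $z:Y\to\PP^1$ is \'etale, and $t$ has the ramification index $e$ and different exponent $\delta$ that $\pi$ has over $\beta$. By (\ref{hurwitz pi}), the genus $g$ of $Y$ therefore satisfies
\begin{equation}\label{genus}
\frac{2g-2}{d}=2N-2-\frac{2N}{d}.
\end{equation}

Choose $s\ge1$ so that $\pi$ and the elements of $\Gamma$ are defined over $\FF_{p^s}$. For $j\in\mathbb{Z}/s\mathbb{Z}$, let $\pi_j$ and $\gamma_j$ be obtained from $\pi$ and $\gamma$ by raising their coefficients to the power $p^j$.

\begin{defn}
$\EE_j$ is the set of nonconstant $w\in L$ such that $\sigma_\gamma w=\gamma_j(w)$ for all $\gamma\in\Gamma$.
\end{defn}

\begin{rem}\label{equivariant}
We have $w\in\EE_j$ if and only if $w^p\in\EE_{j+1}$. If $w\in\EE_j$, then $\pi_j(w)$ lies in $F$, and its degree as a function of $t$ equals the degree of $w$ on $Y$. In particular $z\in\EE_0$ and $\deg z=N$.
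\end{rem}

\begin{prop}\label{alpha}
There is an $\alpha\in L$, of degree $d$ over $F$, such that
\begin{equation}\label{exponent formula}
E(\alpha)=d\cdot\sup\left\{\frac{v(w)}{\deg w}\ :\ w\in\bigcup_j\EE_j\right\}.
\end{equation}
\end{prop}

\begin{pf}
Extend $\sigma_\gamma$ to the rational function field $L(W)$ by $W\mapsto\gamma(W)$. The $L$-vector space spanned by $1$ and $1/(W-z)$ is stable under these automorphisms, so by Galois descent it has an invariant basis. Hence there is an invariant M\"obius transformation $M\in\PGL_2(L)$. Writing $M^\gamma$ for the result of applying $\sigma_\gamma$ to the coefficients of $M$, invariance means that $M^\gamma\circ\gamma=M$.

Take any such $M$, and let $\alpha=M(0)$. Then $\sigma_\gamma\alpha=M^\gamma(0)=M(\gamma^{-1}(0))$. These $d$ points are distinct, so $\alpha$ is an element of $L$ of degree $d$.

For $w\in\PP^1(L)$ we have $\sigma_\gamma(M(w))=M^\gamma(\sigma_\gamma w)$ and $M(w)=M^\gamma(\gamma(w))$. So $M(w)\in\PP^1(F)$ if and only if $\sigma_\gamma w=\gamma(w)$ for all $\gamma$. With finitely many exceptions on each side, $w\mapsto x=M(w)$ is thus a bijection from $\EE_0$ to $F$. It satisfies $d\cdot\deg x=\deg w+O(1)$. Moreover, $v(\alpha-x)$ and $v(w)$ differ by a constant as soon as either is large. Since $E(\alpha)>0$, it follows that
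\[E(\alpha)=d\cdot\limsup_{w\in\EE_0,\ \deg w\to\infty}\frac{v(w)}{\deg w}.\]
Finally, if $w\in\EE_j$, then infinitely many of the powers $w^{p^i}$ lie in $\EE_0$, and they all have the same ratio of valuation to degree. This gives (\ref{exponent formula}).
\qed
\end{pf}

We write $\alpha_u$ for any series obtained in this way.

\begin{exmp}\label{kummer}
Let $d$ be prime to $p$, and let $\Gamma$ consist of the maps $X\mapsto\xi(1+X)-1$ with $\xi^d=1$. We may take $\pi=(1+X)^d-1$ and $M=(1+z)/(1+W)$. Then $\alpha_u=1+z=(1+u)^{1/d}$.
\end{exmp}

\begin{exmp}\label{artin schreier}
Let $d$ be a power of $p$, and let $\Gamma$ consist of the translations by $\FF_d$. We may take $\pi=X-X^d$ and $M=z-W$. Then $\alpha_u=z=\sum_{i\ge0}u^{d^i}$.
\end{exmp}

For $u=1/t$ these are the examples of Osgood and Mahler.

\section{Rivals}\label{rivals}

Taking $w=z$ in (\ref{exponent formula}) gives $E(\alpha_u)\ge dm/N$. We now isolate the obstruction to equality.

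\begin{defn}
A \emph{rival} for $u$ is a pair $(j,w)$, with $w\in\EE_j$, such that the function $U=\pi_j(w)\in F$ satisfies
\[U'\ne0\qquad\text{and}\qquad\frac{v(U)}{\deg U}>\frac mN.\]
\end{defn}

\begin{prop}\label{no rival}
If $u$ has no rival, then $E(\alpha_u)=dm/N$.
\end{prop}

\begin{pf}
Otherwise, by (\ref{exponent formula}), some $w\in\EE_j$ has $v(w)/\deg w>m/N$. Extracting $p$th roots changes $j$ but not this ratio, so we may assume that $w$ is not a $p$th power in $L$. Then $w'\ne0$. Since $\pi_j$ is separable and has a simple zero at $0$, we get $U'\ne0$ and $v(U)=v(w)$. So $(j,w)$ is a rival.
\qed
\end{pf}

Let $w\in\EE_j$ with $w'\ne0$, and let $D=\deg w$. The map $w:Y\to\PP^1$ is separable and equivariant. So it has the same ramification index $\nu_b$ and the same different exponent $\rho_b\ge\nu_b-1$ at all points over a given $b\in\PP^1(\Omega)$. There are $d/e_b$ such points, where $e_b$ is the ramification index of $t$. The Hurwitz formula for $w$, together with (\ref{genus}), gives
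\begin{equation}\label{hurwitz w}
\sum_b\frac{\rho_b}{e_b}=\frac{2g-2+2D}{d}=2N-2+\frac{2(D-N)}{d}.
\end{equation}

\begin{lem}\label{bounded degree}
Suppose $\tau=dm/N>2$. Then every rival $(j,w)$ has $\deg w<2dN/(\tau-2)$.
\end{lem}

\begin{pf}
Let $n=v(U)>0$. As $t$ is unramified over $\infty$ and $\pi_j$ is unramified over $0$, we have $\nu_\infty=n$. So $n-1\le\rho_\infty$, and (\ref{hurwitz w}) gives $n\le2N+2D/d$. But $n>\tau D/d$.
\qed
\end{pf}

\begin{prop}\label{constructible}
Suppose $dm/N>2$. There is a constructible set, defined over $\Bbbk$, whose points in each $\Omega$ are the admissible functions that have a rival.
\end{prop}

\begin{pf}
Let $(j,w)$ be a rival, and write $w=\sum_{i<d}f_iz^i$ with $f_i\in F$. The equations $\gamma_j(w)=\sum_if_i\gamma(z)^i$, for $\gamma\in\Gamma$, form an invertible Vandermonde system. Cramer's rule expresses each $f_i$ as a fixed rational function of $z$ and $w$. By Lemma \ref{bounded degree}, the degrees of the $f_i$ are then bounded independently of $u$, $w$, and $\Omega$.

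So rivals are described by boundedly many coefficients. Computing in the basis $1,z,\ldots,z^{d-1}$ turns the definition of a rival into a Boolean combination of polynomial equations over $\Bbbk$ in these coefficients and those of $u$. Chevalley's theorem completes the proof.
\qed
\end{pf}

\section{An upper bound}\label{bound}

Both of our main results will follow from the next theorem.

\begin{thm}\label{generic}
Let $\tau=dm/N$, and suppose $\tau>2$ and $\tau\ge\tau_\Gamma$. Then $E(\alpha_u)=\tau$ for all $u$ in a nonempty open set of admissible functions, defined over $\Bbbk$.
\end{thm}

\subsection{The setting, and an outline of the proof}

Fix an admissible $u$ and an element $w\in\EE_j$ such that $U=\pi_j(w)$ satisfies $U'\ne0$ and $v(U)>0$. Set $n=v(U)$ and $D=\deg U$. Write $w=\sum_{i<d}f_iz^i$, with each $f_i\in F$ in lowest terms and with monic denominator. Let $K\subset\Omega$ be the field generated over $\Bbbk$ by the coefficients of $A$, of $B$, and of the $f_i$.

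We shall bound the transcendence degree of $K$ in three steps.
\begin{enumerate}
\item In Section \ref{derivations} we show that a derivation of $K$ is determined by two rational functions $\lambda$ and $\mu$, which record its effect on $z$ and on $w$.
\item In Section \ref{local} we find local conditions satisfied by $\lambda$ and $\mu$.
\item In Section \ref{key} we bound the dimension of the space of pairs satisfying those conditions. For a rival the bound is less than the number of coefficients of $u$, so a generic $u$ has no rival.
\end{enumerate}

\subsection{Differentiating the coefficients}\label{derivations}

Let $\partial\in\Der_\Bbbk(K,\Omega)$. We extend $\partial$ to $K(t)$ by setting $\partial t=0$. Since $z$ is separable over $K(t)$, there is a unique further extension $\partial:K(t,z)\to L$, and by uniqueness it commutes with the $\sigma_\gamma$. Set
\[\lambda=\frac{\partial z}{z'}=\frac{\partial u}{u'},\qquad\mu=\frac{\partial w}{w'}=\frac{\partial U}{U'}.\]
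The two expressions for each function agree because $\pi$ and $\pi_j$ have coefficients in $\Bbbk$. In particular $\lambda,\mu\in F$. For the same reason, these quotients are unchanged if $z$, $u$, or $w$ is replaced with its image under an element of $\PGL_2(\Bbbk)$.

\begin{lem}\label{injective}
The $\Omega$-linear map $\partial\mapsto(\lambda,\mu)$ is injective.
\end{lem}

\begin{pf}
If $\lambda=\mu=0$, then $\partial u=\partial z=\partial w=0$. So $\sum_i(\partial f_i)z^i=0$, and each $\partial f_i$ vanishes by Lemma \ref{galois}. Now suppose $\partial$ kills a fraction $P/Q$ in lowest terms, with $Q$ monic. Then $Q\,\partial P=P\,\partial Q$ and $\deg\partial Q<\deg Q$, so $\partial Q=\partial P=0$. Thus $\partial$ kills all the generators of $K$.
\qed
\end{pf}

For a branch point $b$, let $c_b=1$ if $b$ is tame and $c_b=2$ if $b$ is wild.

\begin{lem}\label{jets}
The function $\lambda$ is regular at the branch points. If it vanishes to order at least $c_b$ at every branch point $b$, then it is zero.
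\end{lem}

\begin{pf}
We have $\lambda=(B\,\partial A-A\,\partial B)/(A'B-AB')$. The denominator does not vanish at a branch point, since $u$ is unramified there. The numerator has degree at most $2N-m<2N$, while $\sum_bc_b\ge2N$ by Lemma \ref{three cases}.
\qed
\end{pf}

\subsection{Local estimates}\label{local}

For a branch point $b$, with invariants $e$ and $\delta$, we set
\[\kappa_b=\left\lceil\frac{\delta+\nu_b-\rho_b}{e}\right\rceil.\]
Since $\rho_b\ge\nu_b-1$, Eq. (\ref{different}) shows that $\kappa_b\le\lceil(\delta+1)/e\rceil=c_b$.

\begin{lem}\label{local conditions}
The functions $\lambda$ and $\mu$ satisfy:
\begin{enumerate}
\item $\ord_b\mu\ge-\rho_b$, if $b$ is finite and not a branch point;
\item $\ord_b(\mu-\lambda)\ge\kappa_b$, if $b$ is a branch point;
\item $v(\mu)\ge n-2-\rho_\infty$.
\end{enumerate}
\end{lem}

\begin{pf}
Let $y\in Y$ lie over a finite point $b$, and let $\zeta\in\{z,1/z\}$ be regular at $y$. The equation of $Y$ defines a smooth curve over $K$. Its local ring at the point under $y$ is a localization of $K[t,\zeta]$. Being a discrete valuation ring (or the whole function field), that ring consists of all elements of $K(t,z)$ that are regular at $y$. We deduce:

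\smallskip
\noindent$(*)$ Let $\theta:K(t,z)\to L$ be a derivation with $\theta(K)\subset\Omega$. If $\theta t$ and $\theta\zeta$ are regular at $y$, then $\theta$ takes functions regular at $y$ to functions regular at $y$.
\smallskip

Suppose $b$ is not a branch point. Let $\tilde u\in\{u,1/u\}$ be regular at $b$; then $\partial\tilde u$ is regular there too. Since $\pi$ is \'etale at $z(y)$, it follows that $\partial\zeta$ is regular at $y$, so $(*)$ applies to $\theta=\partial$. Let $\tilde w\in\{w,1/w\}$ be regular at $y$. Then $\partial\tilde w$ is regular at $y$, and $\tilde w'$ has order $\rho_b$. This gives 1.

Suppose $b$ is a branch point, and take $\theta=\partial-\lambda\,d/dt$. Then $\theta z=0$, and $\theta t=-\lambda$ is regular at $y$ by Lemma \ref{jets}. So $(*)$ applies again. Some $\sigma_\gamma\ne1$ fixes $y$. Hence $z(y)$ and $w(y)$ are fixed points of $\gamma$ and $\gamma_j$, and so lie in $\PP^1(\Bbbk)$. Let $\tilde z$ and $\tilde w$ be images of $z$ and $w$ under $\PGL_2(\Bbbk)$ that vanish at $y$. Then $\tilde z$ is a uniformizer, and $\tilde w=\tilde z^{\nu_b}\eta$, where $\eta\in K(t,z)$ is a unit at $y$. Therefore
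\[(\mu-\lambda)\,\tilde w'=\theta\tilde w=\tilde z^{\nu_b}\,\theta\eta\]
has order at least $\nu_b$ at $y$. As $\tilde w'$ has order $\rho_b-\delta$, we get $e\cdot\ord_b(\mu-\lambda)\ge\delta+\nu_b-\rho_b$, which is 2.

For 3, note that $z\in K((1/t))$. By uniqueness, our extension of $\partial$ is the one that acts on Laurent series coefficient by coefficient. The value of the series $w$ at $\infty$ lies in $\pi_j^{-1}(0)\subset\PP^1(\Bbbk)$, so some image $\tilde w$ of $w$ under $\PGL_2(\Bbbk)$ has $v(\tilde w)=n$. Then $v(\partial\tilde w)\ge n$, while $v(\tilde w')=\rho_\infty+2$.
\qed
\end{pf}

Next we compare the numbers $c_b-\kappa_b$ with the terms of (\ref{hurwitz w}). This is where $\tau_\Gamma$ enters.

\begin{lem}\label{branch sum}
We have $D\ge N$ and, summing over the branch points,
\[\sum_b\left(c_b-\kappa_b-\frac{\rho_b}{e_b}\right)\le(\tau_\Gamma-2)\cdot\frac{D-N}{d}.\]
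\end{lem}

\begin{pf}
As we just saw, $w$ sends each point over a branch point to a point with nontrivial stabilizer. So $U$ sends branch points to branch values of $\pi_j$. There are $N$ times as many of the former as of the latter, whence $D\ge N$.

If $b$ is tame, then $\delta=e-1$ and
\[c_b-\kappa_b\le1-\frac{e-1+\nu_b-\rho_b}{e}\le\frac{\rho_b}{e}.\]
So the tame terms are at most $0$. This settles case 1 of Lemma \ref{three cases}.

Let $b$ be wild, and let $y$ lie over $b$. The stabilizer of $w(y)$ has order divisible by $p$. So $w(y)$ lies over the unique wild branch value of $\pi_j$, and $\pi_j$ has the same invariants $e$, $r$, and $\delta$ there as $t$ has at $y$. Let $\tilde U$ be a M\"obius transform of $U$ vanishing at $b$. It has order $e\nu_b$ at $y$, hence order $\nu_b$ at $b$. Since $U$ takes the same value at all $N$ wild points,
\begin{equation}\label{wild fiber}
\sum_{b\ \text{wild}}(\nu_b-1)\le D-N.
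\end{equation}

Let $l$ be the order of the differential $d\tilde U$ at $b$. Computing its order at $y$ through $w$ and through $t$, we find $\nu_b\delta+\rho_b=el+\delta$. With (\ref{different}), this gives
\[\frac{\rho_b}{e}=l-(\nu_b-1)-\frac{(\nu_b-1)(r-2)}{e},\qquad
\kappa_b=\nu_b-l+\left\lceil\frac{\nu_b(r-1)}{e}\right\rceil,\]
so that
\begin{equation}\label{wild term}
c_b-\kappa_b-\frac{\rho_b}{e}=1+\frac{(\nu_b-1)(r-2)}{e}-\left\lceil\frac{\nu_b(r-1)}{e}\right\rceil.
\end{equation}

In case 2 of Lemma \ref{three cases} we have $e=r$. Then (\ref{wild term}) is $0$ if $\nu_b=1$, and at most $(2-\nu_b)/r\le0$ otherwise. In case 3 we bound (\ref{wild term}) by $(\nu_b-1)(r-2)/e=(\nu_b-1)(\tau_\Gamma-2)/d$, and apply (\ref{wild fiber}).
\qed
\end{pf}

\subsection{A key lemma}\label{key}

\begin{lem}\label{key lemma}
The transcendence degree of $K$ over $\Bbbk$ is at most
\[2N-n+1+\tau_\Gamma\cdot\frac{D-N}{d}.\]
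\end{lem}

\begin{pf}
As $K$ is finitely generated, its transcendence degree is at most the dimension of $\Der_\Bbbk(K,\Omega)$ over $\Omega$. We estimate the kernel and the image of $\partial\mapsto\mu$. Write $\kappa_b^\pm=\max\{0,\pm\kappa_b\}$, and let $S$ be the set of branch points.

If $\mu=0$, then $\partial$ is determined by $\lambda$, by Lemma \ref{injective}. In turn, $\lambda$ is determined by its classes modulo $(t-b)^{c_b}$ for $b\in S$, by Lemma \ref{jets}. Lemma \ref{local conditions} gives $\ord_b\lambda\ge\kappa_b^+$, and we know that $\kappa_b^+\le c_b$. So the kernel has dimension at most $\sum_{b\in S}(c_b-\kappa_b^+)$.

In general, since $\lambda$ is regular on $S$, Lemma \ref{local conditions} shows that $\ord_b\mu\ge-\kappa_b^-$ for $b\in S$. So the poles of $\mu$ are bounded by a divisor of degree
\[\Delta=\sum_{b\in S}\kappa_b^-+\sum_{b\notin S,\ b\ne\infty}\rho_b+(\rho_\infty+2-n).\]
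This divisor is effective, because $\rho_\infty\ge n-1$. So the image has dimension at most $\Delta+1$.

Adding the two estimates, we obtain
\[\dim_\Omega\Der_\Bbbk(K,\Omega)\le\sum_{b\in S}(c_b-\kappa_b)+\sum_{b\notin S}\rho_b+3-n.\]
By Lemma \ref{branch sum} and (\ref{hurwitz w}), the right-hand side is at most
\[2N-2+\frac{2(D-N)}{d}+(\tau_\Gamma-2)\cdot\frac{D-N}{d}+3-n,\]
which is the stated bound.
\qed
\end{pf}

\subsection{Concluding the proofs}

\begin{potG}
Choose $\Omega$ large enough that there is an admissible $u$ whose $2N-m+1$ coefficients are algebraically independent over $\Bbbk$. Suppose $(j,w)$ is a rival for $u$, and define $n$, $D$, and $K$ as above. Then $K$ has transcendence degree at least $2N-m+1$. Since $D\ge N$ and $\tau\ge\tau_\Gamma$, Lemma \ref{key lemma} gives
\[n\le m+\tau_\Gamma\cdot\frac{D-N}{d}\le m+\tau\cdot\frac{D-N}{d}=\frac{mD}{N}.\]
This contradicts the definition of a rival.

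So the constructible set of Proposition \ref{constructible} misses a generic point, and therefore lies in a proper closed subset defined over $\Bbbk$. Outside that subset, Proposition \ref{no rival} gives $E(\alpha_u)=\tau$.
\qed
\end{potG}

\begin{potA}
Write $\tau/d=m/N$ with $1\le m\le N$, and take $\Gamma$ as in Example \ref{kummer} or Example \ref{artin schreier}. Then $\tau_\Gamma=2$. The open set of Theorem \ref{generic} contains the complement of a hypersurface, so it has a point $u$ with coordinates in $\FF_q$ as soon as $q$ exceeds the degree of that hypersurface.

The series $\alpha_u=(1+u)^{1/d}$, or $\alpha_u=\sum_{i\ge0}u^{d^i}$, then lies in $\FF_q((1/t))$ and has exponent $\tau$. It satisfies an equation of degree $d$ over $\FF_q(t)$, which is irreducible even over $\Bbbk(t)$, by Proposition \ref{alpha}.
\qed
\end{potA}

\begin{potB}
Suppose $d$ is the order of a subgroup $\Gamma$. If $\tau>2$ and $\tau\ge d/2$, then $\tau\ge\tau_\Gamma$. So Theorem \ref{generic}, with $\Omega=\Bbbk$ and $m/N=\tau/d$, provides a series $\alpha_u\in\Bbbk(t,z)$ of degree $d$ and exponent $\tau$. The coefficients of $z$ lie in a finite field, hence so do those of $\alpha_u$. Enlarging that field to contain the coefficients of the minimal polynomial of $\alpha_u$, we obtain the first statement.

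For the second, let $\alpha$ have degree $d$ and exponent greater than $\lfloor d/2\rfloor+1$. We must show that $d$ is the order of a subgroup of $\PGL_2(\Bbbk)$. Being a Laurent series, $\alpha$ is separable, and it still has degree $d$ over $\Bbbk(t)$. By the theorem of Lasjaunias and de Mathan \cite{thue} quoted in the introduction, $\alpha=T(\alpha^{p^a})$ for some $a\ge1$ and $T\in\PGL_2(\Bbbk(t))$.

All conjugates of $\alpha$ over $\Bbbk(t)$ satisfy the same relation. So the cross ratio of any four of them equals its own $p^a$th power, and lies in $\Bbbk$. A M\"obius transformation taking three conjugates to $0$, $1$, and $\infty$ therefore takes the set of all conjugates to a subset $O$ of $\PP^1(\Bbbk)$ with $d$ elements.

The Galois group permutes $O$ transitively, and it preserves cross ratios because it fixes $\Bbbk$. Each of these permutations is thus induced by a unique element of $\PGL_2(\Bbbk)$. So $O$ is an orbit of a finite subgroup, and Corollary \ref{orbits are orders} applies.
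\qed
\end{potB}

\begin{rem}
Theorem \ref{generic} gives somewhat more than we have stated. A dihedral group in characteristic $2$ has $\tau_\Gamma=2$, so every rational number in $(2,d]$ also occurs when $p=2$ and $d\equiv2\pmod4$. For the remaining groups of Theorem \ref{dickson}, the exponents obtained go down to $p^a$, $q(q-1)$, or $12$, and we do not know whether all smaller rational values above $2$ occur.

Our method does not reach the endpoint $\tau=2$, where Lemma \ref{bounded degree} fails, and it says nothing about exponents below Thue's bound in the second case of Theorem \ref{dichotomy}. Also, the field in Theorem \ref{full range} must be large in terms of $p$, $d$, and $\tau$. We have not shown that $\FF_p$ always suffices.
\end{rem}

\begin{thebibliography}{99}

\bibitem{bhh} I. Biswas, V. Heu, J. Hurtubise, Isomonodromic deformations of logarithmic connections and stability, Math. Ann. 366 (2016) 121--140.

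\bibitem{ktv} M. Kim, D.S. Thakur, J.F. Voloch, Diophantine approximation and deformation, Bull. Soc. Math. France 128 (2000) 585--598.

\bibitem{ll} A. Landesman, D. Litt, Geometric local systems on very general curves and isomonodromy, J. Amer. Math. Soc. 37 (2024) 683--729.

\bibitem{thue} A. Lasjaunias, B. de Mathan, Thue's theorem in positive characteristic, J. Reine Angew. Math. 473 (1996) 195--206.

\bibitem{mahler} K. Mahler, On a theorem of Liouville in fields of positive characteristic, Canad. J. Math. 1 (1949) 397--400.

\bibitem{mason} R.C. Mason, Diophantine Equations over Function Fields, London Math. Soc. Lecture Note Ser., vol. 96, Cambridge University Press, 1984.

\bibitem{demathan} B. de Mathan, Approximation exponents for algebraic functions in positive characteristic, Acta Arith. 60 (1992) 359--370.

\bibitem{osgood} C.F. Osgood, Effective bounds on the ``diophantine approximation'' of algebraic functions over fields of arbitrary characteristic and applications to differential equations, Indag. Math. 37 (1975) 105--119.

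\bibitem{schmidt} W.M. Schmidt, On continued fractions and diophantine approximation in power series fields, Acta Arith. 95 (2000) 139--166.

\bibitem{thakur} D.S. Thakur, Diophantine approximation exponents and continued fractions for algebraic power series, J. Number Theory 79 (1999) 284--291.

\bibitem{thakurbook} D.S. Thakur, Function Field Arithmetic, World Scientific, 2004.

\bibitem{uchiyama} S. Uchiyama, Rational approximations to algebraic functions, J. Fac. Sci. Hokkaido Univ. Ser. I 15 (1961) 173--192.

\bibitem{vm} R.C. Valentini, M.L. Madan, A Hauptsatz of L. E. Dickson and Artin--Schreier extensions, J. Reine Angew. Math. 318 (1980) 156--177.

\bibitem{voloch} J.F. Voloch, Diophantine approximation in positive characteristic, Period. Math. Hungar. 19 (1988) 217--225.

\end{thebibliography}

\end{document}
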